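\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CD{{\mathcal D}}
\def\CZ{{\mathcal Z}}
\def\cell{{\mathsf C}}
\def\s{\sigma}
\def\d{\delta}
\def\l{\lambda}
\def\L{\Lambda}
\def\z{\zeta}
\def\ve{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Approximation on domains with corners and cusps]
{Best polynomial approximation on plane domains with corners and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Best approximation by algebraic polynomials is characterized on every compact
plane domain bounded by disjoint piecewise analytic Jordan curves, with
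arbitrary corners and cusps. Direct and inverse theorems of every order are
proved in $L^p$, $1\le p\le\infty$. The main step shows that the least degree
of a polynomial peaking at a singular point is determined, up to a constant
factor, by the pluricomplex Green function. The domain bounded by Steiner's
hypocycloid is a special case.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{X}, Xu proved direct and inverse theorems for trigonometric
approximation on the regular hexagon. His generalized cosines correspond to
algebraic polynomials on the deltoid, the domain bounded by Steiner's
hypocycloid. He observed that his theorems on best approximation do not carry
over to the deltoid, and left open the construction of a modulus of smoothness
that reflects its boundary, which has three cusps.

We solve this problem for all plane domains bounded by disjoint piecewise
analytic Jordan curves, and in particular for all closed semialgebraic Jordan
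domains. There is no restriction on the angles, on the order of contact at a
cusp, or on the Puiseux expansions of the boundary. For each $r\ge1$ we define
a modulus $\omega_r$, by local approximation on the balls of an intrinsic
distance $\rho$, and prove that for $1\le p\le\infty$
$$
 E_n(f)_p\le c\,\omega_r(f;\tfrac1n)_p,\qquad
 \omega_r(f;\tfrac1n)_p\le c\,n^{-r}\sum_{j=0}^n(j+1)^{r-1}E_j(f)_p .
$$
We also determine $\rho$, up to constants, in terms of one function $h$ of one
variable at each singular point.

Characterizations of this kind are classical on an interval \cite{DT}. Totik
obtained them on convex polytopes \cite{T1} and, in the uniform norm, on smooth
algebraic domains \cite{T2}. Dai and Prymak \cite{DP1} treated all $C^2$
domains. As they report, Ivanov \cite{I} had announced without proof a direct
theorem for piecewise $C^2$ plane domains, with a converse in the uniform norm.
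On general subanalytic sets, Paw\l ucki and Ple\'sniak \cite{PP} proved a Markov
inequality and characterized the $C^\infty$ functions; their estimates do not
identify the functions with a given finite rate. The use of $\rho$ to localize
polynomial approximation is due to Dubiner \cite{Du}. On convex bodies, its
doubling property and the associated fast decreasing polynomials were
established in \cite{DP2}.

The difficulty at a cusp is that the scale of the boundary effect is not known
in advance. It is $n^{-2}$ at the cusps of the deltoid, but $n^{-4+o(1)}$ at
the cusp $|y-x^{3/2}|\le x^2$; a related effect on singular curves was studied
by Gendre \cite{G}. An inverse theorem is available at the scale given by the
Green function. A direct theorem needs peak polynomials at that same scale.
We prove that they exist by a blow-up argument. Functions on a limiting cone are
built from the Ohsawa--Takegoshi theorem, as in Demailly's approximation theorem
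\cite{De2}, and are transplanted to the domain by H\"ormander's estimate, in the
spirit of Donaldson and Sun \cite{DS}. These functions may grow on the cone, and
we make them bounded by differentiating across the cusp.

For $r>1$ the modulus uses local polynomials of a degree that depends on $r$
and on the domain. The function $h$ is computed for all corners, all inward
cusps and many outward cusps, but we have no closed formula for it in general.

Section 2 contains the definitions and the local geometry. Peak polynomials are
studied in Section 3 and the distance $\rho$ in Section 4. The direct and
inverse theorems are proved in Section 5, and Section 6 returns to the deltoid.

\section{Piecewise analytic domains}

Throughout, $K\subset\RR^2$ is compact and is the closure of its interior. Its
boundary consists of finitely many disjoint Jordan curves. Each curve is a
finite union of arcs having one-to-one parametrizations that are real analytic
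on a closed interval; the derivatives may vanish. The end points of the arcs and
the points where a derivative vanishes are called {\it vertices}. We write
$z=(x,y)$, and $\Pi_n$ for the real polynomials of total degree at most $n$.
Norms are taken on $K$ with Lebesgue measure, and $L^\infty$ means $C(K)$.
Constants $c,c'>0$ may vary between occurrences, and $A\sim B$ means
$cA\le B\le c'A$.

We use Dubiner's distance in the form
$$
 \rho(z,z'):=\sup\Big\{\frac{|P(z)-P(z')|}{n}:\ n\ge1,\ P\in\Pi_n,\
 \|P\|_\infty\le1\Big\},
$$
and put $B(z,\d):=\{z'\in K:\rho(z,z')<\d\}$. Clearly
$c|z-z'|\le\rho(z,z')\le2$.

The Green function $V$ of $K$ is the supremum on $\CC^2$ of
$(\deg P)^{-1}\log|P|$ over the nonconstant complex polynomials bounded by $1$
on $K$. Since $K$ is subanalytic and is the closure of its interior, $V$ is
continuous \cite{PP}. It is plurisubharmonic, its zero set is $K$, and
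$V\le\log^+|z|+c$; see \cite{Kl}. Let $P\in\Pi_n$ and $\|P\|_\infty\le1$.
Composing $P$ with the Chebyshev polynomials $T_m$ gives
\begin{equation}\label{BW}
 |P|\le e^{nV},\qquad |\im P|\le\sinh(nV).
\end{equation}
The second bound and the Borel--Carath\'eodory inequality have the following
consequence. If $V\le\d$ on a holomorphic image of a bidisc, then the points of
$K$ in the image of a fixed smaller bidisc are at $\rho$-distance at most $c\d$
from each other.

For $\gamma\ge0$ put $I_\gamma(s):=|\im\sqrt{s^2-\gamma^2}|$, so that
$I_\gamma(s)\ge|\im s|$.

\begin{lem}\label{slit}
Let $s_0\in\RR$. Suppose that $v$ is subharmonic near the disc $|s-s_0|\le R$,
that $v\le1$ on it, and that $v\le0$ at its real points with $|s|\ge\gamma$.
Then $v(s)\le2I_\gamma(s)/R$ at the points of the disc with $\re s=s_0$.
\end{lem}

\begin{proof}
The function $R^{-2}\re(s-s_0)^2+2I_\gamma(s)/R$ is at least $1$ on the circle,
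is nonnegative on $\RR$, and is harmonic off the real set $|s|\ge\gamma$. Hence
it dominates $v$. Its first term is nonpositive when $\re s=s_0$.
\end{proof}

Place a vertex at the origin. By Puiseux's theorem, after a rotation $K$ has one
of three forms near it. In each case we use coordinates $\z=(t,\eta)$ given by
a polynomial map
$$
 z=\Psi(t,\eta):=(t^q,\psi(t)+\eta).
$$

(A) {\it Outward cusp}: $x\ge0$ and $\varphi_1(x)\le y\le\varphi_2(x)$, where
$\varphi_i=o(x)$ and $\varphi_2-\varphi_1\sim x^k$, $k>1$. Let $\psi$ be the
common sum of the terms of $\varphi_1$ and $\varphi_2$ with exponents below $k$.
Let $q$ be the least integer for which it is a polynomial in $t=x^{1/q}$. Then
$K$ is given by $t\ge0$ and $(a_1+o(1))x^k\le\eta\le(a_2+o(1))x^k$, with
$a_1<a_2$.

(B) {\it Angle strictly between $0$ and $2\pi$}: $q=1$, and $K$ is given by
$\eta\ge\varphi(t)$, where
$$
 \varphi(t)=a_\pm|t|^k+O(|t|^{k'})\quad\hbox{for }\pm t\ge0,\qquad
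 1\le k\le2,\quad k'>k,\quad (a_+,a_-)\ne0 .
$$
At an angle other than $\pi$ we take the bisector as $y$-axis, so $k=1$ and
$a_+=a_-$. If the boundary is $y=O(x^2)$, we take $\psi(t)=-ct^2$ with $c$
large, so $k=2$ and $a_\pm>0$. In all other cases $\psi=0$.

(C) {\it Inward cusp}: $K$ is the closure of the complement of a set as in (A).
Here we put $q=k=1$ and $\psi=0$.

For $\z\in\CC^2$ and $\s>0$ define
$$
 [\z]:=\max\{|t|^q,|\eta|^{1/k}\},\qquad \s\cdot\z:=(\s^{1/q}t,\s^k\eta),\qquad
 \Psi_\s(\z):=\Psi(\s\cdot\z).
$$
Fix a small $\s_0>0$. Near the vertex we identify points of $K$ with their
coordinates and put $[z]:=[\z]$ as long as this is at most $\s_0$. On the rest
of $K$ we put $[z]:=\s_0$. Let $K_\s$ be the set of $\z$ for which
$\s\cdot\z$ is the coordinate of such a nearby point. As $\s\to0$, $K_\s$
converges locally to a cone $\Gamma$. This is
$\{t\ge0,\ a_1t^{kq}\le\eta\le a_2t^{kq}\}$ in case (A),
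$\{\eta\ge a_\pm|t|^k\}$ in case (B), and $\RR^2$ in case (C).

The {\it scale function} of the vertex is
$$
 h(\s):=\max_{[\z]\le\s}V(\Psi(\z)),\qquad \z\in\CC^2 .
$$
It is positive, continuous and nondecreasing. The function
$V\circ\Psi_\s/h(\s)$ is at most $1$ on the unit bidisc and vanishes on a fixed
real square in it. By the two-constants theorem it is at most a fixed number
less than $1$ where $[\z]\le1/2$. Hence, for some $a>0$,
\begin{equation}\label{decay}
 h(\l\s)\le c\l^ah(\s),\qquad 0<\l\le1,\quad \s\le\s_0 .
\end{equation}

We need polynomial substitutes for $t$ and $\eta$. The product
$Y(x,y):=\prod_{\omega^q=1}(y-\psi(\omega t))$, with $t^q=x$, is a real
polynomial in $x,y$, and
$Y\circ\Psi=\eta\prod_{\omega\ne1}(\eta+\psi(t)-\psi(\omega t))$. By the
minimality of $q$, each $\psi(t)-\psi(\omega t)$ is nonzero, and its order is
less than $kq$. After multiplying $Y$ by a real constant, we therefore have an
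integer $e\ge0$ such that, with $\mu=k+e/q$,
\begin{equation}\label{Z}
 Z=(X,W):=(x/\s,\,Y/\s^\mu)\quad\hbox{satisfies}\quad
 Z\circ\Psi_\s\to(t^q,t^e\eta)\quad(\s\to0)
\end{equation}
locally uniformly. For the same reason, $\Psi_\s$ is one-to-one on any given
compact subset of $\{t\ne0\}$ when $\s$ is small. On $K$ we have
$|Z|\le c(1+[z]/\s)^\mu$. If $q=1$, then $e=0$ and $Z\circ\Psi_\s=\z$.

Let $z_0=\Psi_\s(\z_0)$, where $\z_0\in K_\s$ and $[\z_0]=1$. On a complex ball
of fixed small radius about $\z_0$, the {\it chart} at $z_0$, there are
holomorphic coordinates $\xi=(\xi_1,\xi_2)$, real at real points, in which
$$
 K_\s=\{\xi\in\RR^2: d\ge0\},\qquad d:=\xi_2^2-\gamma^2,\quad 0\le\gamma\le1 .
$$
The map $\xi$ and its inverse obey bounds independent of $\s$ and $\z_0$. Away
from the edges take $\xi=\z$ and $\gamma=0$. Near a single edge
$\eta=\eta_*(t)$ take $\xi=(t,1\pm(\eta-\eta_*))$ and $\gamma=1$. Near the two
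edges $\eta=\eta_*(t)\pm\gamma(t)$ of an inward cusp take
$\gamma=\gamma(t_0)$ and $\xi=(t,(\eta-\eta_*)\gamma/\gamma(t))$. By \eqref{Z},
$Z$ is another coordinate system on the chart with uniform bounds, and
$|Z-Z(z_0)|\ge c$ on the rest of $K$.

Apply Lemma \ref{slit} first in $\xi_2$ and then in $\xi_1$. After shrinking the
chart we obtain on it
\begin{equation}\label{green}
 V\circ\Psi_\s\le c\,h(2\s)\big(|\im\xi_1|+I_\gamma(\xi_2)\big)
 \le c\,h(2\s)|\z-\z_0|^{1/2}.
\end{equation}
Here we used that, with $d_0$ the value of $d$ at $\z_0$,
\begin{equation}\label{root}
 I_\gamma(\xi_2)\le\min\{|d-d_0|^{1/2},\ |d-d_0|/\sqrt{d_0}\}.
\end{equation}
Points outside fixed neighborhoods of the vertices have charts of the same kind,
with $\z=Z=z$ and with $1$ in place of $h(2\s)$.

\section{Peak polynomials at a vertex}

Let $N(\s)$ be the least degree of a real polynomial $U_\s$ such that
$$
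 U_\s(0)=1,\qquad |U_\s(z)|\le\min\{1,\s/[z]\}\quad\hbox{on }K .
$$
This section is devoted to the following theorem.

\begin{thm}\label{peak}
At every vertex, $N(\s)\sim1/h(\s)$ for $0<\s\le\s_0/2$.
\end{thm}

\subsection{Elementary estimates}
For odd $m$ let $\Phi_m(\tau):=(T_m(\tau)/(m\tau))^2$. This is an even
polynomial with $\Phi_m(0)=1$ and $0\le\Phi_m\le\min\{1,(m\tau)^{-2}\}$ on
$[-1,1]$. Moreover $\Phi_m\ge1/2$ on $[-\frac1{2m},\frac1{2m}]$, and
$\Phi_m(i\tau)\le e^{2m|\tau|}$ for real $\tau$. For complex $|\tau|\ge1$ we
have $|\Phi_m(\tau)|\le(c|\tau|)^{2m}$.

\begin{lem}\label{mult}
Let $g$ be a real polynomial with $g(0)=1$, and let $B\ge1$.
\begin{enumerate}
\item If $|g|\le B\min\{1,\s/[z]\}$ on $K$, then $N(2B\s)\le cB\deg g$.
\item Let $\l\le1$ and $m\ge1+\log(1/\l)$. Suppose that
$|g|\le B\min\{1,\l\s/[z]\}$ on $K\cap\{[z]<2\s\}$, and that
$|g|\le([z]/\s)^{Bm}$ on the rest of $K$. Then
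$N(2B\l\s)\le c_B(\deg g+mN(\s))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose an odd $l\sim B$ with $\sin\frac\pi{2l}\le1/B$ and take
$\pm T_l(g\sin\frac{\pi}{2l})$. For (2), apply (1) to
$gU_\s^{\lceil(B+3)m\rceil}$.
\end{proof}

\begin{lem}\label{compose}
Put $b=1/2$ in case {\rm(A)} and $b=1$ otherwise. For $\l\le1$ and
$\s\le\s_0/2$,
$$
 N(\l\s)\le c\l^{-b}N(\s),\qquad N(\s)h(\s)\ge c .
$$
\end{lem}

\begin{proof}
Use Lemma \ref{mult}(2) with an odd $m\sim\l^{-b}$. In case (A) take
$g=\Phi_m(\sqrt{X/2})$, and in case (C) take $g=\Phi_m(X/2)\Phi_m(W/2)$. In
case (B) we have $|X|^k\le\l^k+\l^{k-2}X^2$. Hence, for large $c_1$, the
polynomial $L=W+c_1(\l^k+\l^{k-2}X^2)$ satisfies $|W|\le L\le c_2\l^{k-2}$ on
$K\cap\{[z]<2\s\}$. Take $\Phi_m(X/2)\Phi_m(\sqrt{L/(c_2\l^{k-2})})$, with $m\l$
so small that its value at $0$ is at least $1/2$, and divide by that value.

By the remark after \eqref{BW},
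\begin{equation}\label{tovertex}
 \rho(z,0)\le c\,h(2[z]).
\end{equation}
Evaluating $U_{\s/4}$ at a point with $[z]=\s/2$ gives $N(\s/4)h(\s)\ge c$, and
the second inequality follows from the first.
\end{proof}

It remains to bound $Nh$ from above. We shall use the discrete Gronwall lemma in
this form: if $\alpha>0$ and $n(\s)\le c+c\sum_{s>\s}s^\alpha n(s)$, where
$\s$ and $s$ run over the numbers $2^{-j}\s_0$, then $n$ is bounded.

\subsection{Convex and concave vertices}

\begin{prop}\label{explicit}
In case {\rm(B)} with $a_\pm\ge0$ we have $h(\s)\sim1/N(\s)\sim\s^{k/2}$. In
case {\rm(B)} with $a_\pm\le0$, and in case {\rm(C)}, we have
$h(\s)\sim1/N(\s)\sim\s$.
\end{prop}

\begin{proof}
By Lemma \ref{compose} it suffices to bound $h$ and $N$ from above. Put
$\alpha=(k'-k)/2$.

Let $a_\pm\ge0$ and, say, $a_+>0$. If $[(t,\eta)]\le\s$, the parabola
$$
 s\mapsto\big(\re t+s\im t,\ \re\eta+s\im\eta+c'\s^k(1+s^2)\big)
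$$
passes through $(t,\eta)$ at $s=i$. For large $c'$ it lies in $K$ when $s$ is
real and $|s|\le c\s^{-k/2}$. Lemma \ref{slit} gives $h(\s)\le c\s^{k/2}$.

Next let $\Delta=[z]^{k'}/\s^k$. For large $c_1$, the polynomial $L=1+c_1W-X$
satisfies $L\ge c[z]/\s-c'\Delta$ and $|L|\le L_0:=c'\s^{-k}$ on $K$. Take an
odd $m\sim\sqrt{L_0}$ with $m\le\sqrt{L_0}/2$. Then $g=\Phi_m(\sqrt{L/L_0})$
has $g(0)\ge1/2$, and
$$
 |g|\le c\min\{1,\s/[z]\}\,e^{c\sqrt\Delta}\quad\hbox{on }K .
$$
To remove the exponential, multiply $g$ by $U_s^{m_s}$ with
$m_s=\lceil cs^{k'/2}\s^{-k/2}\rceil$, for every $s=2^{-j}\s_0$, $j\ge1$, with
$s^{k'}\ge\s^k$. Lemmas \ref{mult}(1) and \ref{compose} give
$$
 \s^{k/2}N(\s)\le c+c\sum_{s>\s}s^\alpha\,s^{k/2}N(s).
$$
Hence $N(\s)\le c\s^{-k/2}$.

Now let $a_\pm\le0$ and, say, $a_-<0$. Lemma \ref{compose} gives
$N(\s)\le c/\s$. Put $\theta_0=\frac12\min\{1,|a_-|\}$ and consider the lines
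$$
 s\mapsto(s,\ \theta_0\s^k+\theta\s^{k-1}s),\qquad 0\le\theta\le\theta_0 .
$$
A point of such a line with $s$ real and $|s|\le\s_0/2$ lies in $K$, unless
$s\ge c\s^{k/k'}$. In the latter case it lies within vertical distance
$cs^{k'}$ of $K$, so that $V\le cs^\alpha h(2s)$ by \eqref{green}. Fix $\L$.
The Poisson integral in a half-disc shows, for small $\s$ and complex
$|s|\le\L\s$, that on these lines
\begin{equation}\label{pencil}
 V\le c_\L\,\s\Big(1+\sum_{s'>\s}(s')^{\alpha}\,h(s')/s'\Big),
\end{equation}
where $s'$ runs over the numbers $2^{-j}\s_0$.

For large $\L$, the polynomial hull of
$\{(X,\theta_0+\theta X):|X|\le\L,\ 0\le\theta\le\theta_0\}$ contains the unit
bidisc. Indeed, expand a polynomial bounded by $1$ on this set into homogeneous
terms about $(0,\theta_0)$. By Cauchy's estimate and the Bernstein--Walsh
inequality in $\theta$, the term of degree $l$ is at most $(c/\L)^l$ on the
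bidisc. So the polynomial is at most $2$ there, and taking powers replaces $2$
by $1$. (This is the argument behind the Sibony--Wong inequality \cite{SW}.)
Thus \eqref{pencil} bounds $h(\s)$, and Gronwall's lemma gives $h(\s)\le c\s$.

In case (C), $K$ contains $\{t\le|\eta|\}$ near the vertex. The same argument
applies after a rotation, without the sum in \eqref{pencil}.
\end{proof}

\subsection{Outward cusps and inflection points}
There remain case (A), and case (B) with $a_+a_-<0$. In the latter, $1<k<2$ and
$\psi=0$, and we may assume $a_+>0>a_-$. Then $\varphi$ is increasing, so that
$K$ is locally invariant under translation to the left. In this subsection
``case (B)'' refers to this situation.

We use two classical results. The first is H\"ormander's estimate \cite{H}, in
the form given in \cite{De1}. Let $\phi$ be continuous and plurisubharmonic on
$\CC^2$, with $i\partial\bar\partial\phi\ge\omega\ge0$ for a smooth form
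$\omega$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with
compact support in the set where $\omega>0$. Then $\bar\partial v=\alpha$ has a
solution with $\int|v|^2e^{-\phi}\le\int|\alpha|_\omega^2e^{-\phi}$.

The second is the Ohsawa--Takegoshi theorem \cite[Theorem 1]{OT}. Let $\phi$ be
plurisubharmonic on a pseudoconvex domain in $\CC$ or $\CC^2$. A holomorphic
function $g$ on the slice $z_1=z_1^*$ has a holomorphic extension $G$ with
$$
 \int|G|^2e^{-\phi}(1+|z_1-z_1^*|^2)^{-2}\le c\int_{z_1=z_1^*}|g|^2e^{-\phi},
$$
where $c$ is absolute. In $\CC$ the last integral is the value at $z_1^*$.

\begin{proof}[Proof of Theorem \ref{peak} in the remaining cases]
Suppose that $R(\s):=N(\s)h(\s)$ is unbounded. Fix $0<\ve<a$ and put
$\beta=b+\ve$. We take $\ve$ so small that $2\beta<k$ in case (A), and that
$\beta<k$ and $\ve<1-k/2$ in case (B).

\medskip\noindent{\it Step 1. Choice of scales.}
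There is a sequence $\s_j\to0$ with $R(\s_j)\to\infty$ and the following two
properties.
\begin{enumerate}
\item[(a)] $R(\L\s_j)\le\L^\ve R(\s_j)$ for $\L=2,4,\dots$ with
$\L\s_j\le\s_0/2$.
\item[(b)] For each $\l_0>0$ there is a finite set of numbers $\l\le\l_0$ such
that, for every large $j$, one of them satisfies
$R(\l\s_j)\ge\l^\ve R(\s_j)$.
\end{enumerate}
To see this, put $r_i=\log_2R(2^{-i}\s_0)$ and
$f_i=\max_{1\le l\le i}(r_l+\ve l)$. By Lemma \ref{compose}, the $r_i$ are
unbounded and $0\le f_{i+1}-f_i\le C$ for some $C$. Given $j$, choose $I>2j$
with $r_I=\max_{l\le I}r_l\ge2Cj$. Then $f_I-f_{I-j}\ge\ve j$. Let $i-1$
minimize $f_l-\ve l/2$ over $I-j\le l\le I$. It follows that
$f_I-f_{i-1}\ge\ve j/2$, so $I-i+1\ge\ve j/(2C)$, and
$$
 f_{i+l}\ge f_{i-1}+\ve(l+1)/2,\qquad 0\le l\le I-i .
$$
Put $\s_j=2^{-i}\s_0$. Since $f_i>f_{i-1}$, we have $f_i=r_i+\ve i$. This gives
(a), and also $r_i\ge r_I-Cj\ge Cj$. For a fixed large $l$, the maximum defining
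$f_{i+l}$ is attained at an index $i+l'$ with $\ve l/(2C)-1\le l'\le l$. There
$r_{i+l'}+\ve l'\ge r_i$, which gives (b).

From (a), \eqref{decay} and Lemma \ref{compose} we get, for
$1\le\L\le\s_0/(2\s_j)$,
\begin{equation}\label{outer}
 h(\L\s_j)\le c\L^\beta h(\s_j),\qquad N(\L\s_j)\le c\L^{\ve-a}N(\s_j).
\end{equation}

\medskip\noindent{\it Step 2. The limit.}
Write $h_j$, $\Psi_j$, $K_j$ for $h(\s_j)$, $\Psi_{\s_j}$, $K_{\s_j}$, and put
$u_j=V\circ\Psi_j/h_j$. By \eqref{outer}, a subsequence of $u_j$ converges in
$L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $u$ with
$$
 0\le u\le c(1+[\z])^\beta .
$$
Since $u_j$ has maximum $1$ on the unit bidisc, Hartogs' lemma shows that
$u\not\equiv0$. Let $\z_0\in K_j$ and $1\le\L=[\z_0]\le\s_0/(4\s_j)$. By
\eqref{green} and \eqref{outer}, $u_j\le c$ on the bidisc
$$
 D(\z_0):=\{|t-t_0|\le c\L^{1/q-2\beta},\ |\eta-\eta_0|\le c\L^{k-2\beta}\}.
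$$
Passing to the limit in \eqref{green}, we find that $u(\z_0)=0$ and $u\le c$ on
$D(\z_0)$ whenever $\z_0\in\Gamma$ and $[\z_0]\ge1$.

Let $\CA$ be the set of entire functions $F$ for which there are complex
polynomials $P_j$ of degree $O(1/h_j)$, and constants $c_1,c_2,\s_1>0$, such
that $P_j\circ\Psi_j\to F$ locally uniformly and
\begin{equation}\label{growth}
 |P_j\circ\Psi_j(\z)|\le c_1\L^{c_1}\quad\hbox{if}\quad
 |\z-\z_0|\le c_2\L^{-2\beta},\ \ \z_0\in K_j,\ \ 1\le\L=[\z_0]\le\s_1/\s_j .
\end{equation}
This is an algebra. It contains $t^q$ and $t^e\eta$, and with $F$ it contains
$\overline{F(\bar\z)}$. It is closed under $\partial_\eta$, which corresponds to
$\s_j^k\partial_y$. In case (B), by the invariance of $K$, it is also closed
under
$$
 F\mapsto F_\chi(t,\eta):=\int F(t-\tau,\eta)\chi(\tau)\,d\tau,\qquad
 \chi\in C_c^\infty(0,1).
$$

\medskip\noindent{\it Step 3. Transplantation.}
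In case (A) let $\CD=\{t\ne0\}$ and $\varpi=t^{e+1}$. In case (B) let
$\CD=\CC^2$ and $\varpi=1$. Then $t$ and $w:=t^e\eta$ are coordinates on $\CD$,
and we write $d\mathsf v$ for Lebesgue measure in these coordinates. We claim
that {\it if $G$ is holomorphic on $\CD$ and, for some $A>0$,
\begin{equation}\label{L2}
 \int_\CD|G|^2e^{-2Au}(1+|t|^2+|w|^2)^{-4}\,d\mathsf v<\infty,
\end{equation}
then $\varpi G$ extends to an element of $\CA$.}

Let $\Theta=1+|X|^2+|W|^2$, with $Z$ taken at scale $\s_j$, and use the weight
$\phi_j=2AV/h_j+8\log\Theta$ on $\CC^2$. Its complex Hessian is at least
$\Theta^{-2}(|dX|^2+|dW|^2)$. Normalize Lebesgue measure in $(x,y)$ so that it
pulls back under $\Psi_j$ to $|t|^{2(q-1-e)}d\mathsf v$. Choose cut-off
functions $\chi_\nu\in C_c^\infty(\CD)$, with values in $[0,1]$ and eventually
equal to $1$ on each compact set, such that
$|\partial_{\bar w}\chi_\nu|\le c$ and $|\partial_{\bar t}\chi_\nu|\le c/|t|$.
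In case (B) we also require $|\partial_{\bar t}\chi_\nu|\le c$.

For fixed $\nu$ and large $j$, the map $\Psi_j$ is one-to-one near the support
of $\chi_\nu$. So we may regard $\chi_\nu\varpi G$ as a function of $(x,y)$ and
solve $\bar\partial v=\bar\partial(\chi_\nu\varpi G)$. By H\"ormander's
estimate, \eqref{Z} and dominated convergence,
$$
 \limsup_{j\to\infty}\int|v|^2e^{-\phi_j}\le
 c\int_{\bar\partial\chi_\nu\ne0}|G|^2e^{-2Au}(1+|t|^2+|w|^2)^{-4}\,d\mathsf v .
$$
In case (A) we used here that $\bar\partial\chi_\nu$ has norm at most
$c(1+|t|^{-q})$ in the basis $d\bar X,d\bar W$, and that
$|\varpi|^2|t|^{2(q-1-e)}=|t|^{2q}$. The right side tends to $0$ as
$\nu\to\infty$.

Let $\nu=\nu(j)\to\infty$ slowly, and put $P_j=\chi_\nu\varpi G-v$. Then $P_j$
is entire and $\int|P_j|^2e^{-\phi_j}\le c$. As $V\le\log^+|z|+c$, it is a
polynomial of degree at most $A/h_j+c$. Further, $P_j\circ\Psi_j\to\varpi G$
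locally uniformly on $\CD$, hence on $\CC^2$ by the maximum principle in $t$.
On $D(\z_0)$ the map $\Psi_j$ is one-to-one, its normalized Jacobian is at least
$c$, and $e^{\phi_j}\le c\L^c$. The mean value inequality now gives
\eqref{growth}, and the claim is proved.

\medskip\noindent{\it Step 4. Bounded functions.}
Define
$$
 \CZ:=\{\z\in\Gamma:\ [\z]\le2,\ F(\z)=F(0)\hbox{ for all $F\in\CA$ that are
 bounded on }\Gamma\}.
$$
We show that $\CZ$ lies in finitely many lines $t={\rm const}$. We also show
that it meets $t=0$ only at the origin, except possibly in case (B) when $u$
depends on $t$ alone. We call this last case {\it exceptional}.

Let $\z_*\in\CD$ and $A\ge1$. Two applications of the Ohsawa--Takegoshi theorem
give a function $G$ with $G(\z_*)=e^{Au(\z_*)}$ for which the integral
\eqref{L2} is bounded independently of $A$. Let $\z_0\in\Gamma$ and
$\L=[\z_0]\ge1$. By the mean value inequality,
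\begin{equation}\label{poly}
 |G|\le c_A\L^{c_0}\quad\hbox{on the concentric half of }D(\z_0),
\end{equation}
where $c_0$ does not depend on $A$ or $\z_*$.

In case (A) put $F=t^q\varpi G\in\CA$. Cauchy's estimate on $D(\z_0)$ gives
$$
 |\partial_\eta^lF(\z_0)|\le c_{A,l}\,\L^{c_0'-l(k-2\beta)},\qquad
 c_0'=c_0+1+(e+1)/q .
$$

In case (B) put $F=G_\chi\in\CA$. We claim that
\begin{equation}\label{lower}
 |\partial_\eta^lF(\z_0)|\le c_{A,l,\chi}\,\L^{c_0-l(k-\beta)}.
\end{equation}
Write $\Gamma=\{t\le\theta(\eta)\}$, where $\theta$ is homogeneous of degree
$1/k$, and let $\L$ be large. By \eqref{L2}, $\log|G|\le c_A\L^\beta$ where
$[\z]\le c\L$. Suppose first that $|\eta_0|\ge c_3\L^k$, with $c_3$ small. For
$0\le s\le c\L$ the function $\eta\mapsto G(\theta(\eta)-s,\eta)$ is holomorphic
on $|\eta-\eta_0|\le|\eta_0|/2$, and \eqref{poly} holds on the real diameter.
By Lemma \ref{slit} this function is $O(\L^{c_0})$ for
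$|\eta-\eta_0|\le\L^{k-\beta}$. Its $l$th derivative at $\eta_0$ is therefore
$O(\L^{c_0-l(k-\beta)})$. Now differentiate
$$
 F(t,\eta)=\int G(\theta(\eta)-s,\eta)\,\chi(t-\theta(\eta)+s)\,ds .
$$
Since $\theta^{(l)}(\eta_0)=O(\L^{-l(k-1)})$ for $l\ge1$, this gives
\eqref{lower}. If $|\eta_0|<c_3\L^k$, then $t_0=-\L$. The same argument then
applies to the segments $t=t_0-\tau$, $|\eta-\eta_0|\le c_3\L^k$, which lie in
$\Gamma$.

Thus in both cases there is an $l_0$, independent of $G$, such that
$\partial_\eta^lF=O([\z]^{-2})$ at infinity on $\Gamma$ for all $l\ge l_0$.

\smallskip
{\it Suppose that $\partial_\eta^{l_0}G\not\equiv0$ for one of these $G$.} In
case (A), all $\partial_\eta^lF$ vanish on $t=0$. So the nonzero entire function
$\partial_\eta^{l_0}F$ vanishes on the whole line $t={\rm const}$ through any
point of $\CZ$. Only finitely many such lines meet $[\z]\le2$, and $\Gamma$
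meets $t=0$ only at the origin. In case (B), we have
$\partial_\eta^lG(\cdot,0)\not\equiv0$ for some $l\ge l_0$. Hence $\chi$ can be
chosen so that $Q=\partial_\eta^lF$ has $Q(0)\ne0$. Since $Q$, $tQ$ and $\eta Q$
are bounded on $\Gamma$, we get $\CZ=\{0\}$.

\smallskip
{\it Otherwise every $G$ is a polynomial in $\eta$ of degree less than $l_0$.}
Then $|G(\z_*)|$ is at most a constant, independent of $A$, times the maximum of
$|G(t_*,\cdot)|$ on a given disc $|\eta-\eta_1|\le\d$. By the mean value
inequality, $e^{Au(\z_*)}\le c_\d\exp(A\sup u)$, with the supremum over a
$2\d$-neighborhood of $(t_*,\eta_1)$. Letting $A\to\infty$ and then $\d\to0$
gives $u(\z_*)\le u(t_*,\eta_1)$. Hence $u=u(t)$ on $\CD$.

Choose $t_*\ne0$ with $u(t_*)>0$. In one variable, the Ohsawa--Takegoshi theorem
gives an entire $g$ with $g(t_*)=e^{Au(t_*)}$ and
$\int|g|^2e^{-2Au}(1+|t|^2)^{-2}\le c$. As in \eqref{poly}, $g=O(|t|^{c_4})$ at
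infinity on $\Gamma$, with $c_4$ independent of $A$. If $g$ were a polynomial
for every $A$, its degree would be bounded. The preceding argument would then
give $u(t_*)\le u(t_1)=0$ for large real $t_1$, which is false. So some $g$ is
transcendental, and by Picard's theorem $g$ or $g+1$ has infinitely many zeros.
Dividing out enough of them, we obtain a transcendental $G(t)$ that satisfies
\eqref{L2} and for which $\varpi G$ is bounded on $\Gamma$. Now
$\varpi G\in\CA$ is a nonconstant function of $t$, and the assertion about
$\CZ$ follows.

\medskip\noindent{\it Step 5. Conclusion.}
Fix a small $\l$. Let $g$ be the product of the factors $1-X/t_i^q$, where
$t=t_i\ne0$ are the lines found in Step 4, and put $m=1+\log(1/\l)$. In the
exceptional case take instead an odd $m\sim\l^{-k/2}$, and include in $g$ the
factor $\Phi_m(\sqrt{W/2^k})$. As a function of $\z$, $g$ satisfies $g(0)=1$ and
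$$
 |g|\le B\min\{1,\l/[\z]\}\quad\hbox{on }\CZ,
$$
with $B$ independent of $\l$.

By compactness there are finitely many $F_i\in\CA$, real and bounded on $\Gamma$
and vanishing at $0$, such that this inequality holds strictly, with $2B$ in
place of $B$, at their common zeros in $\Gamma\cap\{[\z]\le2\}$. Put
$S=1-c\sum F_i^2$, with $c$ so small that $S\ge0$ on $\Gamma$. For large $\nu$,
$$
 |gS^\nu|\le2B\min\{1,\l/[\z]\}\quad\hbox{on }\Gamma\cap\{[\z]\le2\}.
$$

Let $P_j$ be real polynomials associated with $S^\nu\in\CA$, normalized by
$P_j(0)=1$. For any fixed $\L$ and large $j$ we have $|P_j|\le2$ on
$K\cap\{[z]\le\L^2\s_j\}$. Let $l=\lceil2c_1\rceil+2$, with $c_1$ from
\eqref{growth}, and take $\L$ large. Then $|P_jU_{\L\s_j}^l|\le2$ on
$K\cap\{[z]\le\s_1\}$, and $lN(\L\s_j)\le N(\s_j)$ by \eqref{outer}. The last
set contains a disc, so \eqref{growth} and \eqref{decay} imply
$|P_j|\le e^{c/h_j}$ on all of $K$. Consequently
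$$
 \widetilde P_j:=P_j\,U_{\L\s_j}^l\,U_{\s_1/2}^{\lceil c'/h_j\rceil}
$$
satisfies $\widetilde P_j(0)=1$ and $|\widetilde P_j|\le\min\{2,|P_j|\}$ on $K$.
Its degree is at most $N(\s_j)+O(1/h_j)$. For large $j$ this is at most
$2N(\s_j)$, because $R(\s_j)\to\infty$.

Apply Lemma \ref{mult}(2) to $g\widetilde P_j$, and then Lemma \ref{compose}.
For large $j$ we get
$$
 N(\l\s_j)\le c\,m\,N(\s_j),
$$
with $c$ independent of $\l$. Outside the exceptional case, \eqref{decay} now
yields $R(\l\s_j)\le c\l^a(1+\log(1/\l))R(\s_j)$. In the exceptional case $u(t)$
vanishes on $\RR$, so $u\le c|t|$ near $0$ by Lemma \ref{slit}. Hartogs' lemma
gives $h(\l\s_j)\le c\l h_j$ for large $j$, and hence
$R(\l\s_j)\le c\l^{1-k/2}R(\s_j)$. For small $\l_0$, either estimate
contradicts (b).
\end{proof}

By Theorem \ref{peak}, Lemma \ref{compose} and \eqref{decay},
\begin{equation}\label{hreg}
 c\l\,h(\s)\le h(\l\s)\le c'\l^ah(\s),\qquad \l\le1,\quad\s\le\s_0 .
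\end{equation}

\section{The polynomial distance}

Fix $\s_*$ much smaller than $\s_0$. A point $z_0\in K$ is {\it near a vertex}
if $[z_0]\le\s_*$ for that vertex. We then put $H=h([z_0])$; at other points we
put $H=1$. In the chart at $z_0$, with center $\xi^0$, define the complex cells
$$
 \cell(\d):=\{|\xi_1-\xi_1^0|\le\d,\ |\xi_2-\xi_2^0|\le\ell(\d)\},\qquad
 \ell(\d):=\d\,\frac{\sqrt{d_0}+\d}{|\xi_2^0|+\d},
$$
for small $\d$. Note that $c\d^2\le\ell(\d)\le\d$, that
$\ell(2\d)\le4\ell(\d)$, and that $\ell(\d)/\d$ is nondecreasing. On $\cell(\d)$
we have $|d-d_0|\le2\d(\sqrt{d_0}+\d)$. So \eqref{green}, \eqref{root} and
\eqref{hreg} give
\begin{equation}\label{Vcell}
 V\le cH\d\quad\hbox{on }\cell(\d).
\end{equation}

\begin{thm}\label{metric}
If $z\in K$ lies in the chart at $z_0$, then
$$
 \rho(z,z_0)\sim H\big(|\z-\z_0|+|\sqrt d-\sqrt{d_0}|\big).
$$
If $z_0$ is near a vertex and $z$ is not in its chart, or if $z_0$ is the
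vertex, then $\rho(z,z_0)\sim h(\max\{[z],[z_0]\})$.
\end{thm}

\begin{proof}
A point of $K$ with $|\xi-\xi^0|+|\sqrt d-\sqrt{d_0}|\le\d$ lies in
$\cell(3\d)$. Indeed, if $|\xi_2^0|<2\d$ then $\ell(\d)\ge\d/3$. Otherwise use
$|\xi_2-\xi_2^0||\xi_2+\xi_2^0|=|d-d_0|\le\d(2\sqrt{d_0}+\d)$. The upper bounds
now follow from \eqref{Vcell}, the remark after \eqref{BW}, and
\eqref{tovertex}.

For the lower bounds we first note that
\begin{equation}\label{sqrt}
 |\sqrt{P(z)}-\sqrt{P(z')}|\le cn\rho(z,z')\quad
 \hbox{if $P\in\Pi_n$ and $0\le P\le1$ on }K .
\end{equation}
To prove this, write the two values of $1-P$ as $\cos\vartheta$ and
$\cos\vartheta'$, with $\vartheta\ne\vartheta'$ in $[0,\pi/2]$. Let $m$ be the
least integer with $m(\vartheta+\vartheta')\ge\pi/2$. Then
$|\cos m\vartheta-\cos m\vartheta'|\ge cm|\vartheta-\vartheta'|$, and we apply
the definition of $\rho$ to $T_m(1-P)$.

Let $z_0$ be near a vertex and $\s=[z_0]>0$. By Theorem \ref{peak},
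\eqref{tovertex} and \eqref{hreg}, there is a constant $\L$ such that
$U=U_{\L\s}$ is at least $1/2$ where $[z]\le2\s$. Its degree is at most $c/H$.
For a fixed large $l$, the product $U^lQ$ is bounded on $K$ whenever $Q$ is a
quadratic polynomial in $Z$ with bounded coefficients. Away from the vertices
take $U=1$. With $Z_0=Z(z_0)$, the two components of $Z-Z_0$ give
$$
 \rho(z,z_0)\ge cH|Z-Z_0|
$$
on the chart and, near a vertex, wherever $[z]\le2\s$. This proves the second
assertion for $[z],[z_0]\le2\s_*$, by symmetry in the two points. For
$[z]>2\s_*$ it follows from $\rho\ge c|z-z_0|$.

Finally regard $d$ as a function of $Z$, and let
$$
 Q=d_0+\nabla d(Z_0)\cdot(Z-Z_0)+c_1|Z-Z_0|^2 .
$$
For large $c_1$ we have $Q\ge0$ on $K$, and $|Q-d|\le c|Z-Z_0|^2$ on the chart.
Apply \eqref{sqrt} to a multiple of $U^{2l}Q$, and the definition of $\rho$ to
$U^l$. This gives $H|\sqrt{Q(z)}-\sqrt{d_0}|\le c\rho(z,z_0)$. Since
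$|\sqrt Q-\sqrt d|\le c|Z-Z_0|$, the proof is complete.
\end{proof}

\begin{prop}\label{doubling}
For all $z\in K$, $\d>0$ and $Q\in\Pi_m$,
$$
 |B(z,2\d)|\le c|B(z,\d)|,\qquad
 \sup_{B(z,2\d)}|Q|\le\frac{c_m}{|B(z,\d)|}\int_{B(z,\d)}|Q| .
$$
\end{prop}

\begin{proof}
We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. It implies that
the supremum of a polynomial of given degree on a convex set is at most a
constant times the mean of its modulus on any subset of comparable area.
Polynomials in $z$ are polynomials in $\z$. So it suffices to enclose
$B(z,2\d)$, in the coordinates $\z$, in a convex set whose area is comparable to
that of a part of $B(z,\d)$ on which the Jacobian of $\Psi$ is comparable to its
maximum over the convex set.

Let $\d\le c_0H$, with $c_0$ small. By Theorem \ref{metric}, $B(z,2\d)$ lies in
$\cell(c'\d/H)$, and $B(z,\d)$ contains $K\cap\cell(c\d/H)$. The latter includes
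half of the real part of that cell. Since $\ell(s)\ge cs^2$, the real part of a
cell is contained, in the coordinates $\z$, in a parallelogram of comparable
area. This settles the first case.

Let $c_0H<\d\le\d_0$, with $\d_0$ small. Then $z$ is near a vertex. Choose $\s$
with $h(\s)=\d$. By Theorem \ref{metric} and \eqref{hreg}, $B(z,2\d)$ lies in a
box $[\z]\le c'\s$. The ball $B(z,\d)$ contains half of a real cell of fixed
size at a point $z'$ with $[z']\sim\s$: take $z'=z$ if $[z]\ge c\s$, and
otherwise any point with $[z']=c\s$, where $c$ is small. This settles the second
case. For $\d>\d_0$ the area of $B(z,\d)$ is bounded below by the preceding
cases, and the result is immediate.
\end{proof}

The next estimate takes the place of the Bernstein inequality.

\begin{prop}\label{bern}
For every integer $r\ge1$ there is an $m_r=m_r(K)$, with $m_1=0$, such that for
all $P\in\Pi_n$, $z\in K$ and $\d>0$,
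$$
 \inf_{Q\in\Pi_{m_r}}\sup_{B(z,\d)}|P-Q|\le c\,(n\d)^r\|P\|_\infty .
$$
\end{prop}

\begin{proof}
For $r=1$ this is the definition of $\rho$. In general we may assume that
$\|P\|_\infty=1$ and that $n\d$ is small.

We first show that if $\s\le\s_0/4$ and $nh(\s)\le c$, then there is a $Q$ of
bounded degree with
\begin{equation}\label{jet}
 |(P-Q)\circ\Psi|\le c\,(nh(\s))^r\quad\hbox{on the bidisc }[\z]\le2\s .
\end{equation}
Give $t^i\eta^j$ the weight $i/q+jk$, and order the monomials by nondecreasing
weight. Let $JP$ be the part of $P\circ\Psi$ of weight less than $r$. The range
of $J$ has finite dimension. Gaussian elimination yields polynomials $Q_i$ and
monomials $M_i$, of weights $w_i$, such that the $JQ_i$ are a basis of the range,
$M_i$ is the first term of $JQ_i$, and $M_i$ occurs in no other $JQ_{i'}$. Let
$b_i$ be the coefficient of $M_i$ in $P\circ\Psi$, and put $Q=\sum b_iQ_i$.
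Then $J(P-Q)=0$.

Choose $s\in[4\s,\s_0]$ with $h(s)\sim1/n$. By \eqref{BW}, $|P\circ\Psi|\le c$
on $[\z]\le s$. So $|b_i|\le cs^{-w_i}$, while $|Q_i\circ\Psi|\le cs^{w_i}$ on
the same bidisc. Cauchy's estimates now bound the left side of \eqref{jet} by
$c(\s/s)^r$, and $\s/s\le cnh(\s)$ by \eqref{hreg}.

If $\d\ge c_0H$, then $B(z,\d)\subset\{[z']\le\s\}$ with $h(\s)\sim\d$, and
\eqref{jet} finishes the proof. Let $\d<c_0H$. Then $B(z,\d)\subset\cell(\d_1)$
with $\d_1=c'\d/H$. Put $\d_2=c\min\{1,1/(nH)\}$; we have $\d_1\le\d_2/2$. If
$nH\ge1$, let $P_1=P$, which is bounded on $\cell(\d_2)$ by \eqref{Vcell}. If
$nH<1$, let $P_1=P-Q$, with $Q$ from \eqref{jet} and $\s=[z]$. In both cases
$|P_1|\le M$ on $\cell(\d_2)$, where $M(\d_1/\d_2)^r\le c(n\d)^r$.

Let $T$ be the Taylor polynomial of $P_1$ in $\xi$ of degree $r-1$. Since
$\ell(\d_1)/\ell(\d_2)\le\d_1/\d_2$, we have $|P_1-T|\le cM(\d_1/\d_2)^r$ on
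$\cell(\d_1)$. Since $\ell(\d_2)\ge c\d_2^2$, we have $|T|\le cM\d_2^{-2r}$ on
the whole chart. Regard $T$ as a holomorphic function of $Z$, and replace it by
its Taylor polynomial in $Z$ of degree $3r$. On $\cell(\d_1)$ the new error is
at most $cM\d_2^{-2r}\d_1^{3r}\le cM(\d_1/\d_2)^r$. The result is a polynomial
of bounded degree in $(x,y)$.
\end{proof}

The doubling property gives an exponent $D$ with the following consequences for
$\L\ge1$. First, $|B(z,\L\d)|\le c\L^D|B(z,\d)|$. Second, a $\d$-separated set
has at most $c\L^D$ points in any ball of radius $\L\d$, and it splits into at
most $c\L^D$ subsets that are $\L\d$-separated. It also yields fast decreasing
polynomials at every point; compare \cite{Du,DP2}.

\begin{lem}\label{needle}
For $z\in K$ and $\d>0$ there is a polynomial $U_{z,\d}$ of degree at most
$c/\d$ such that $U_{z,\d}(z)=1$ and
$$
 0\le U_{z,\d}(z')\le\min\{1,\d/\rho(z,z')\},\qquad z'\in K .
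$$
\end{lem}

\begin{proof}
For $j\ge0$ with $s=2^j\d\le2$, cover the shell $s\le\rho(z,\cdot)<2s$ by a
bounded number of balls $B(z_i,s/4)$ centered in it. Choose $P_i\in\Pi_{n_i}$
with $\|P_i\|_\infty\le1$ and $|P_i(z_i)-P_i(z)|\ge n_is/2$. Then $n_is\le4$,
and $|P_i-P_i(z)|\ge n_is/4$ on $B(z_i,s/4)$. Let $m$ be the least odd integer
with $mn_is\ge16$. The polynomial $\Phi_m((P_i-P_i(z))/2)$ has degree at most
$c/s$ and is at most $1/4$ on that ball. Raise it to the power $j+1$, and take
the product over all $i$ and $j$.
\end{proof}

\section{Best approximation}

\subsection{Modulus of smoothness}
Let $1\le p\le\infty$. For $A\subset K$ put
$E_m(f;A)_p:=\inf_{Q\in\Pi_m}\|f-Q\|_{L^p(A)}$, and write
$E_n(f)_p:=E_n(f;K)_p$. Fix integers $m\ge0$ and $r\ge1$, and define
$$
 \Omega_m(f;\d)_p:=\sup\Big(\sum_iE_m(f;B(z_i,\d))_p^p\Big)^{1/p},\qquad
 \omega_r(f;t)_p:=\sup_{\d\ge t}\,(t/\d)^r\,\Omega_m(f;\d)_p .
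$$
The first supremum is over all sets $\{z_i\}\subset K$ with
$\rho(z_i,z_j)\ge\d$ for $i\ne j$, and the sum becomes a maximum when
$p=\infty$. Thus $\Omega_0(f;\d)_\infty$ is half the largest oscillation of $f$
on a ball of radius $\d$. Both quantities are subadditive in $f$, and
$$
 \Omega_m(f;\d)_p\le c\|f\|_p,\qquad
 \omega_r(f;\l t)_p\le\l^r\omega_r(f;t)_p\quad(\l\ge1).
$$
The supremum over $\d\ge t$ takes account of the two banks of an inward cusp and
of different components of $K$; see Remark \ref{length}. Below, constants depend
only on $K$, $m$ and $r$.

\subsection{Direct theorem}

\begin{thm}\label{direct}
Let $m\ge0$, $r\ge1$ and $1\le p\le\infty$. For $f\in L^p$,
$$
 E_n(f)_p\le c\,\omega_r(f;\tfrac1n)_p,\qquad n\ge\max\{m,1\}.
$$
\end{thm}

\begin{proof}
Let $\d\le1$, let $\{z_i\}$ be a maximal $\d$-separated set, and put
$B_i=B(z_i,\d)$. Let $M>D$ be a large integer, fixed below. For a large constant
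$\L=\L(M)$, the definition of $\rho$ shows that $U_i:=U_{z_i,\L\d}^M$ is at
least $1/2$ on $B_i$. Hence $S=\sum U_i$ satisfies $1/2\le S\le c'$ on $K$.
Choose a fixed polynomial $\pi$ with $|1-\tau\pi(\tau)|\le2^{-r-1}$ on
$[1/2,c']$, and put $p_i=U_i\,\pi(S)$. These polynomials have degree at most
$c_1/\d$, and on $K$
$$
 \Big|1-\sum_ip_i\Big|\le2^{-r-1},\qquad
 |p_i|\le c\sum_{j\ge0}2^{-jM}\mathbf 1_{B(z_i,2^j\d)} .
$$

Let $Q_i\in\Pi_m$ be a best approximant to $f$ on $B_i$. Compare it with a best
approximant on $B(z_i,2^j\d)$, applying Proposition \ref{doubling} $j$ times.
This gives
$$
 \|f-Q_i\|_{L^p(B(z_i,2^j\d))}\le C^{j+1}E_m(f;B(z_i,2^j\d))_p ,
$$
with $C$ independent of $M$. By the covering properties stated before Lemma
\ref{needle}, and with a larger $C$ of the same kind,
$$
 \Big\|\sum_ip_i(f-Q_i)\Big\|_p\le c\sum_{j\ge0}2^{-jM}C^j\,\Omega_m(f;2^j\d)_p
 \le c\,\omega_r(f;\d)_p ,
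$$
provided $2^M>2^rC$. This fixes $M$.

Let $l\ge m$, and let $P\in\Pi_l$ be a best approximant to $f$ on $K$. Using the
polynomial $\sum p_iQ_i+(1-\sum p_i)P$, we obtain
$$
 E_{l+\lceil c_1/\d\rceil}(f)_p\le c\,\omega_r(f;\d)_p+2^{-r-1}E_l(f)_p .
$$
Start from $l_0=m$ and $E_m(f)_p=\Omega_m(f;3)_p\le3^r\omega_r(f;1)_p$, and
iterate with $\d=2^{-j}$. Since
$\omega_r(f;2^{1-j})_p\le2^r\omega_r(f;2^{-j})_p$, induction gives
$E_{l_j}(f)_p\le c\,\omega_r(f;2^{-j})_p$, where $2^j\le l_j\le c2^j$ for
$j\ge1$. The theorem follows on choosing $j$ with $l_j\le n<l_{j+1}$.
\end{proof}

\begin{rem}\label{length}
If $K$ is connected and has no inward cusp, then also
$E_n(f)_p\le c\,\Omega_m(f;1/n)_p$. In this case $\gamma\in\{0,1\}$ in every
chart. By Theorem \ref{metric}, $\rho/H$ is comparable to the Euclidean distance
on a disc in the coordinates $\xi$, or on a half-disc in the coordinates
$(\xi_1,\sqrt d)$. A point with $[z]=\s$ is joined to the vertex by a path of
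$\rho$-length at most $c\sum_jh(2^{-j}\s)\le c'h(\s)$. So any two points $z,z'$
are joined by a path of length at most $c\rho(z,z')$. Comparing best
approximants on overlapping balls along such paths, by Proposition
\ref{doubling}, gives $\Omega_m(f;\d')_p\le C\,\Omega_m(f;\d)_p$ for
$\d\le\d'\le2\d$. It remains to apply Theorem \ref{direct} with $2^r\ge C$.
\end{rem}

\subsection{Inverse theorem}
We first pass from Proposition \ref{bern} to $L^p$, by means of a maximal
function of Peetre's type.

\begin{lem}\label{Lp}
If $m\ge m_r$ and $P\in\Pi_n$, then $\omega_r(P;t)_p\le c(nt)^r\|P\|_p$ for all
$t>0$.
\end{lem}

\begin{proof}
Fix an integer $M>2D+1$ and put
$$
 P^*(z):=\sup_{z'\in K}|P(z')|\,(1+n\rho(z,z'))^{-M}.
$$
Let $U=U_{z,1/n}^M$. The polynomial $P\,(1-(1-U)^r)$ has degree at most $cn$ and
uniform norm at most $cP^*(z)$. For $n\d\le1$ it differs from $P$ by at most
$c(n\d)^rP^*(z)$ on $B(z,\d)$, because $1-U\le cn\d$ there. Proposition
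\ref{bern} therefore gives
\begin{equation}\label{local}
 E_m(P;B(z,\d))_\infty\le c\,(n\d)^rP^*(z),\qquad n\d\le1 .
\end{equation}
The case $r=1$, $m=0$ shows that $|P(z')|$ is at most the mean of $|P|$ over
$B(z',\ve/n)$ plus $c\ve P^*(z')$. Also
$P^*(z')\le(1+n\rho(z,z'))^MP^*(z)$. Taking $\ve$ small and absorbing, we get
$$
 P^*(z)\le c\int_K\frac{|P(z')|\,dz'}{|B(z',1/n)|\,(1+n\rho(z,z'))^M}.
$$
By doubling, the kernel has bounded integrals in each variable. Hence
$\|P^*\|_p\le c\|P\|_p$.

For $n\d\le1$ we have $P^*\sim P^*(z)$ on $B(z,\d)$, and the balls about a
$\d$-separated set have bounded overlap. Thus \eqref{local} yields
$\Omega_m(P;\d)_p\le c(n\d)^r\|P\|_p$. For $n\d>1$ this inequality is trivial.
\end{proof}

\begin{thm}\label{inverse}
Let $r\ge1$, $m\ge m_r$ and $1\le p\le\infty$. For $f\in L^p$ and $n\ge1$,
$$
 \omega_r(f;\tfrac1n)_p\le c\,n^{-r}\sum_{j=0}^n(j+1)^{r-1}E_j(f)_p .
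$$
\end{thm}

\begin{proof}
Let $P_j\in\Pi_j$ be best approximants, and let $2^J\le n<2^{J+1}$. Write
$$
 f=P_0+(P_1-P_0)+\sum_{j=1}^J(P_{2^j}-P_{2^{j-1}})+(f-P_{2^J}).
$$
The first term has modulus zero, and the last has modulus at most
$cE_{2^J}(f)_p$. Apply Lemma \ref{Lp} to the other terms and use the
monotonicity of $E_j(f)_p$.
\end{proof}

\begin{cor}\label{classes}
Let $0<\alpha<r$, $m\ge m_r$ and $1\le p\le\infty$. Then
$E_n(f)_p=O(n^{-\alpha})$ if and only if $\Omega_m(f;\d)_p=O(\d^\alpha)$. In
particular, for $0<\alpha<1$, we have $E_n(f)_\infty=O(n^{-\alpha})$ if and only
if $|f(z)-f(z')|\le c_f\,\rho(z,z')^\alpha$ on $K$.
\end{cor}

\section{Approximation on the deltoid and other cusps}

Write the points of an outward cusp as
$$
 z=\big(x,\ \varphi_1(x)+(\varphi_2(x)-\varphi_1(x))\sin^2\vartheta\big),\qquad
 0\le\vartheta\le\pi/2 .
$$
In a chart at an edge, $\sqrt d$ is a smooth positive multiple of $\vartheta$ or
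of $\pi/2-\vartheta$. So Theorem \ref{metric} takes the form
\begin{equation}\label{cusp}
 \rho(z,z')\sim h(x')\Big(\frac{x'-x}{x'}+|\vartheta-\vartheta'|\Big),\qquad
 0\le x\le x',\quad x'>0\hbox{ small}.
\end{equation}
Lemma \ref{compose} gives $N(\s)\le c\s^{-1/2}$ at every outward cusp. If $K$
contains a segment issuing from the tip, then Markov's inequality on that
segment gives $N(\s)\ge c\s^{-1/2}$. By Theorem \ref{peak}, $h(\s)\sim\sqrt\s$
at such a cusp. Each cusp of the deltoid contains a segment of its axis of
symmetry, so we obtain an answer to the question in \cite{X}.

\begin{thm}
Let $K$ be the deltoid, $r\ge1$, $m\ge m_r$ and $1\le p\le\infty$. For
$f\in L^p$ and $n\ge\max\{m,1\}$,
$$
 c\,E_n(f)_p\le\Omega_m(f;\tfrac1n)_p\le
 c'n^{-r}\sum_{j=0}^n(j+1)^{r-1}E_j(f)_p .
$$
Near each cusp, the distance that defines $\Omega_m$ satisfies
$$
 \rho(z,z')\sim\sqrt{x'}-\sqrt x+\sqrt{x}\,|\vartheta-\vartheta'|,\qquad x\le x' .
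$$
Outside fixed neighborhoods of the cusps,
$$
 \rho(z,z')\sim|z-z'|+\big|{\rm dist}(z,\partial K)^{1/2}
 -{\rm dist}(z',\partial K)^{1/2}\big| .
$$
\end{thm}

\begin{proof}
Combine Remark \ref{length}, Theorems \ref{inverse} and \ref{metric}, and
\eqref{cusp}.
\end{proof}

The square root is not the correct scale at every cusp. Let
$$
 K=\{0\le x\le1,\ |y-x^{3/2}|\le x^2\}.
$$
Markov's inequality on the curve $(t^2,t^3)$ gives $N(\s)\ge c\s^{-1/4}$.
Conversely, let $P(t)=\Phi_m(\sqrt{t/2})$ with an odd $m\sim\l^{-1/4}$. The
polynomial $(P(2-P))^2$ has no linear term. It therefore equals $g(t^2,t^3)$,
where $g$ has degree $O(m)$ and coefficients at most $e^{cm}$. On $[0,2]$ it is
at most $c\min\{1,\l/t^2\}$. On $K\cap\{[z]<2\s\}$ we have
$y/\s^{3/2}=(x/\s)^{3/2}+O(\sqrt\s)$. Hence Lemma \ref{mult}(2) applies to
$g(x/\s,y/\s^{3/2})$ once $\s$ is small in terms of $\l$. It gives
$N(\l\s)\le c\l^{-1/4}N(\s)$ for such $\s$, with $c$ independent of $\l$.
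Iterating with $\l$ small, we conclude that $h(\s)=\s^{1/4+o(1)}$. At this tip,
a ball of radius $1/n$ has Euclidean length $n^{-4+o(1)}$, compared with
$n^{-2}$ for the deltoid.

\end{document}
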